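\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{yhmath}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defi}{Definition}[subsection]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{Lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{obs}[defi]{Remark}
\newtheorem{intteo}{Theorem}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OX}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathbb{L}}

\title[$p$-adic Cherednik algebras are Fréchet-Stein]{A short proof that $p$-adic Cherednik algebras are Fréchet-Stein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a smooth affinoid space with étale coordinates and an action of a finite group $G$. Peña Vázquez completes the Cherednik algebra of $(X,G)$ inside the infinite order differential operators on a subdomain $U$ which avoids the reflection hypersurfaces and contains the Shilov boundary of $X$. We give a short proof of his theorem that this completion is a Fréchet-Stein algebra which does not depend on $U$. The proof makes no use of invariant free Lie lattices, so it also covers the actions which admit no such lattice.
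\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Dunkl operators, introduced in \cite{Dunkl} and extended to complex reflection groups in \cite{DO}, deform the partial derivatives on a vector space by terms with poles along reflection hyperplanes. P. Etingof \cite{Etingof} defined such operators on any smooth complex variety with an action of a finite group. Together with the group and the regular functions, they generate the Cherednik algebra of the action. F. Peña Vázquez \cite{PV} brought this construction to rigid geometry, and completed it in the way that Ardakov-Wadsley \cite{AW} complete $\D$ to $\wideparen{\D}$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{PV}.\bigskip

We first describe the objects involved. Let $K$ be a complete discretely valued field of characteristic zero, and let $X=\Sp(A)$ be an affinoid space with an étale map to $\mathbb{A}^r_K$ and an action of a finite group $G$. Write $\overline{X}$ for the complement of the reflection hypersurfaces. It contains the locus $X^{\operatorname{reg}}$ of points with trivial stabilizer. A scalar $t\in K^*$, a reflection function $c$, and a closed invariant $2$-form $\omega$ determine a Cherednik algebra $H=H_{t,c,\omega}(X,G)$, whose elements are operators with coefficients regular on $\overline{X}$. For a $G$-stable affinoid subdomain $U\subset\overline{X}$, one sets:
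\begin{equation*}
\mathcal{H}_{t,c,\omega}(X,G)_U:=\textnormal{the closure of }H\textnormal{ in }G\ltimes\wideparen{\D}_{\omega/t}(U).
\end{equation*}

\begin{intteo}[{\cite[Theorems 4.3.4 and 4.3.15]{PV}}]\label{main}
Let $U\subset\overline{X}$ be a $G$-stable affinoid subdomain containing the Shilov boundary of $X$. The following hold:
\begin{enumerate}[label=(\roman*)]
\item If $U'$ is another such subdomain, the identity of $H$ extends to an isomorphism of topological $K$-algebras $\mathcal{H}_{t,c,\omega}(X,G)_U\cong\mathcal{H}_{t,c,\omega}(X,G)_{U'}$.
\item $\mathcal{H}_{t,c,\omega}(X,G)_U$ is a two-sided Fréchet-Stein algebra.
\end{enumerate}
\end{intteo}
\begin{proof}
See Theorem \ref{teo independence} for $(i)$, and Corollary \ref{coro FS} for $(ii)$.
\end{proof}

The proof works with the subrings $H_n\subset H$ generated by $G$, the power-bounded functions, and $\pi^n$ times a finite $G$-stable set of Dunkl-Opdam operators, where $\pi$ is a uniformizer of $K$. These rings do not involve $U$. There are three steps. An explicit commutator formula shows that $H_0$ has a noetherian associated graded ring. A Schwarz lemma then shows that the $H_n$ define the topology which $H$ inherits from $U$. Finally, one filtration, in which $\pi$ has degree $-1$, proves at once that the Banach completions of the $H_n$ are noetherian and that the transition maps are flat.

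\subsection*{Related work}
The proof in \cite{PV} goes through restriction algebras on adic spaces, Cherednik lattices, and an integral PBW theorem. It refers to \cite{Etingof} for the proof of the PBW theorem over $K$, and to \cite[Section 6]{AW} for the proof of flatness. None of these results is used here. That proof also requires a free $G$-stable lattice of vector fields (\emph{cf.} \cite[Lemma 2.4.2, Proposition 4.2.5]{PV}). Such a lattice need not exist, as we show in Remark \ref{obs no lattice}. When it does exist, Lemmas \ref{Lemma poles} and \ref{Lemma Schwarz} below can be skipped (Remark \ref{obs free}). We do not revisit the sheaf theory which \cite{PV} develops after Theorem \ref{main}.

Several ingredients have precedents. Etingof observes, in the remark after \cite[Theorem 2.17]{Etingof}, that the PBW theorem rests on the absence of poles in a commutator. He deduces this from formal linearization and the commutativity of the classical Dunkl-Opdam operators. We compute the commutator directly, in the spirit of \cite{Dunkl}. Proving flatness through a noetherian intermediate ring is an idea of Berthelot \cite[Section 3.5]{Berthelot}, which was axiomatized by Emerton \cite[Section 5.3]{Emerton} and adapted by Bode \cite{Bode} and Dupré \cite{Dupre}. Our variation lies in the choice of filtration, which makes commutativity hypotheses unnecessary. The use of bounded $\pi$-torsion as a substitute for freeness of lattices follows \cite{Bode}.

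\subsection*{Notation and Conventions}
The valuation ring of $K$ is $\mathcal{R}$. Noetherian and flat always mean on both sides. A product of subgroups of a ring is the additive span of the products of their elements. For a smooth affinoid space $Z=\Sp(C)$, we write $|\cdot|_Z$ for the supremum norm and $C^\circ$ for its unit ball. We rely on the following standard facts:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The norm $|\cdot|_Z$ defines the topology of $C$, so vector fields are bounded for it. The ring $C^\circ$ is noetherian \cite[Sections 6.2.4, 6.4.1]{BGR}.
\item\label{S2} The Shilov boundary $S$ of $X$ is a finite set of bounded multiplicative seminorms on $A$, stable under automorphisms, such that $|a|_X=|a|_S:=\max_{x\in S}|a(x)|$ for all $a\in A$ \cite[Section 2.4]{Berkovich}. A subdomain $U$ contains $S$ if each $x\in S$ extends to a bounded multiplicative seminorm on $\OX_X(U)$.
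\item\label{S3} A ring with an exhaustive, separated and complete $\mathbb{Z}$-filtration is noetherian if its associated graded ring is \cite[Proposition 1.1]{ST}.
\item\label{S4} If $R$ is a noetherian ring and $\pi\in R$ is central, then the $\pi$-adic completion $\widehat{R}$ is flat over $R$ \cite[3.2.3]{Berthelot}.
\end{enumerate}

\section{Cherednik algebras on affinoid spaces}
This section recalls the definitions and constructs a filtered integral form of $H$. Throughout, $U=\Sp(B)$ is as in Theorem \ref{main}.

\subsection{Basic constructions}
Let $\T$ be the $A$-module of vector fields on $X$. The étale coordinates provide a basis $v_1,\dots,v_r$ of commuting fields. Let $Q$ be the total ring of fractions of $A$. The algebra $\D$ of meromorphic $(\omega/t)$-twisted differential operators is generated by $Q$ and symbols $\LL_v$, left $Q$-linear in $v\in Q\otimes_A\T$, subject to:
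\begin{equation*}
[\LL_v,a]=v(a),\qquad [\LL_v,\LL_w]=\LL_{[v,w]}+t^{-1}\omega(v,w).
\end{equation*}
The group acts by $g(\LL_v)=\LL_{gv}$. Put $\partial_i=\LL_{v_i}$ and $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_r^{\alpha_r}$. Each $h\in G\ltimes\D$ is uniquely a finite sum $\sum b_{\alpha,g}\partial^\alpha g$ with coefficients $b_{\alpha,g}\in Q$, and its order is the largest $|\alpha|$ which occurs. The algebra $G\ltimes\D_{\omega/t}(U)$ has the same description with coefficients in $B$, and $G\ltimes\wideparen{\D}_{\omega/t}(U)$ is its completion for the norms:
\begin{equation*}
\|h\|_{U,n}=\max_{\alpha,g}\,|\pi|^{-n|\alpha|}\,|b_{\alpha,g}|_U,\qquad n\geq0.
\end{equation*}
Rescaling the $v_i$ does not change this topology.

A reflection hypersurface is a pair $(Y,g)$, where $Y$ is a connected component of codimension one of the smooth subvariety $X^g$. A reflection function $c$ is a conjugation invariant $K$-valued function on such pairs. Let $\lambda_{Y,g}\neq1$ be the eigenvalue of $g$ on the conormal bundle of $Y$. As in \cite{PV}, we take it to lie in $K$ (but see Remark \ref{obs eigenvalues}). Since $X$ is affinoid, there is a meromorphic $1$-form $\xi_Y$, regular off $Y$, such that $\xi_Y-df/f$ is regular wherever $f$ is a local equation of $Y$.

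\begin{defi}[{\cite{Etingof}, \cite[Definition 3.1.3]{PV}}]
The Cherednik algebra $H=H_{t,c,\omega}(X,G)$ is generated inside $G\ltimes\D$ by $G\ltimes A$ and the Dunkl-Opdam operators:
\begin{equation*}
D_v=t\LL_v+\sum_{(Y,g)}\frac{2c(Y,g)}{1-\lambda_{Y,g}}\,\xi_Y(v)(g-1),\qquad v\in\T.
\end{equation*}
\end{defi}

The coefficients of elements of $H$ are regular on $\overline{X}$, and restricting them to $U$ is injective by \ref{S2}. Thus $\mathcal{H}_{t,c,\omega}(X,G)_U$ is the completion of $H$ for the norms $\|\cdot\|_{U,n}$. Dividing all three parameters by $t$, we assume from now on that $t=1$.

Collecting terms, we may write:
\begin{equation}\label{eq Dunkl}
D_v=\LL_v+\sum_{g\in G}\theta_g(v)\,g,
\end{equation}
for meromorphic $1$-forms $\theta_g$, and we use this formula for meromorphic $v$ as well. If $\mathfrak{p}\subset A$ is a prime of height one and $f$ is a uniformizer of $A_{\mathfrak{p}}$, then:
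\begin{equation}\label{eq log}
\theta_g=\kappa_g\,df/f+(\textnormal{a form regular at }\mathfrak{p}),
\end{equation}
where $\kappa_g\in K$ is zero unless $g$ fixes the zero locus of $\mathfrak{p}$ pointwise. Adding regular forms to the $\theta_g$ does not change $H$. As $c$ and $\lambda$ are conjugation invariant, $s^{-1}(\theta_{sgs^{-1}})-\theta_g$ is regular for each $s\in G$. We may therefore replace $\theta_g$ by the average of the forms $s^{-1}(\theta_{sgs^{-1}})$. After doing so we have:
\begin{equation}\label{eq equivariance}
s(\theta_g)=\theta_{sgs^{-1}},\qquad sD_vs^{-1}=D_{sv}\qquad\textnormal{for all }s,g\in G.
\end{equation}

\subsection{Commutators and the PBW Theorem}
For a function $a$, equation (\ref{eq Dunkl}) gives:
\begin{equation}\label{eq function}
[D_v,a]=v(a)+\sum_{g\in G}\theta_g(v)\,(g(a)-a)\,g.
\end{equation}

\begin{prop}\label{prop commutators}
For $v,w\in\T$, the following hold:
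\begin{enumerate}[label=(\roman*)]
\item $\pi^e[D_v,A^\circ]\subset G\ltimes A^\circ$ for some $e\geq0$.
\item $[D_v,D_w]\in G\ltimes A+\sum_{i=1}^r(G\ltimes A)D_{v_i}$.
\end{enumerate}
\end{prop}
\begin{proof}
As $A$ is normal, regularity can be tested at primes of height one. For $a\in A^\circ$, the function $\theta_g(v)(g(a)-a)$ therefore lies in $A$ by (\ref{eq log}), and its norm is at most $|\theta_g(v)|_U$ by \ref{S2}. This proves $(i)$.

For $(ii)$, equations (\ref{eq Dunkl}) and (\ref{eq equivariance}) give:
\begin{equation*}
D_vD_w=\LL_v\LL_w+\sum_g\big(v(\theta_g(w))+\theta_g(w)\LL_v+\theta_g(v)D_{gw}\big)g.
\end{equation*}
Substitute $\LL_v=D_v-\sum_s\theta_s(v)s$ inside the sum, and antisymmetrize. The result is:
\begin{equation*}
[D_v,D_w]=D_{[v,w]}+\omega(v,w)+\sum_g\big(D_{u_g}+(d\theta_g-\eta_g)(v,w)\big)g,
\end{equation*}
where:
\begin{equation*}
u_g=\theta_g(w)(v-gv)-\theta_g(v)(w-gw),\qquad \eta_g=\sum_{ss'=g}\theta_s\wedge\theta_{s'}.
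\end{equation*}
It is enough to show that $d\theta_g$, $u_g$ and $\eta_g$ are regular at each prime $\mathfrak{p}$ of height one. Use the notation of (\ref{eq log}), and put $O=A_{\mathfrak{p}}$ and $\ell=df/f$. The form $d\theta_g$ is regular because $d\ell=0$.

For $u_g$ we may assume $\kappa_g\neq0$, so that $g$ acts trivially on $O/fO$. Given $a\in A$, write $a-g^{-1}a=fb$ with $b\in O$. Then:
\begin{equation*}
(v-gv)(a)=v(a)-g(v(g^{-1}a))\equiv v(fb)\equiv b\,v(f)\pmod{fO},
\end{equation*}
and likewise for $w$. So modulo $O$ we have $u_g(a)\equiv\kappa_gb\,(w(f)v(f)-v(f)w(f))/f=0$.

Modulo regular forms, $\theta_s\wedge\theta_{s'}\equiv\kappa_s\,\ell\wedge\theta_{s'}-\kappa_{s'}\,\ell\wedge\theta_s$. Summing and using (\ref{eq equivariance}), we get:
\begin{equation*}
\eta_g\equiv\sum_s\kappa_s\,\ell\wedge(\theta_{s^{-1}g}-\theta_{gs^{-1}})=\sum_s\kappa_s\,\ell\wedge(1-s)(\theta_{s^{-1}g}).
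\end{equation*}
Let $N$ be the $O$-module of $1$-forms whose wedge product with $\ell$ is regular. It contains $f\,db$ and $d(fb)$ for all $b\in O$. If $\kappa_s\neq0$, then $s$ acts trivially on $O/fO$, so for $a,b\in O$ we have:
\begin{equation*}
(1-s)(a\,db)=(a-s(a))\,db+s(a)\,d(b-s(b))\in N.
\end{equation*}
The unit $\mu=s(f)/f$ is constant modulo $f$, so also $(1-s)(\ell)=-d\mu/\mu\in N$. By (\ref{eq log}) it follows that $(1-s)(\theta_{s^{-1}g})\in N$. Hence $\eta_g$ is regular.
\end{proof}

Consider the finite $G$-stable set $V=\{gv_i\mid g\in G,\ 1\leq i\leq r\}$, and put:
\begin{equation*}
F_{-1}=0,\qquad F_0=G\ltimes A^\circ,\qquad F_1=F_0+\sum_{v\in V}F_0D_v,\qquad F_k=(F_1)^k\quad(k\geq 2).
\end{equation*}
By Proposition \ref{prop commutators}, after multiplying the $v_i$ by a power of $\pi$ we have:
\begin{equation}\label{eq integral}
[D_v,A^\circ]\subset F_0,\qquad [D_v,D_w]\in F_1\qquad\textnormal{for all }v,w\in V.
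\end{equation}
These conditions do not mention $U$, and we fix such a basis once and for all. By (\ref{eq equivariance}) and (\ref{eq integral}), $F_1$ is an $F_0$-bimodule. Thus $F_kF_l\subset F_{k+l}$ and $H=\bigcup_kKF_k$.

\begin{defi}
For $n\geq0$ we set $H_n=\sum_{k\geq0}\pi^{nk}F_k$. This is the subring of $H$ generated by $G\ltimes A^\circ$ and the $\pi^nD_v$ with $v\in V$. We write $\gr H_0=\bigoplus_kF_k/F_{k-1}$.
\end{defi}

\begin{coro}\label{coro PBW}
The following hold:
\begin{enumerate}[label=(\roman*)]
\item The ring $\gr H_0$ is noetherian, and $(A^\circ)^G$ is central in it.
\item $KF_k$ is the set of elements of $H$ of order at most $k$.
\end{enumerate}
\end{coro}
\begin{proof}
By (\ref{eq equivariance}) and (\ref{eq integral}), $\gr H_0$ is a quotient of $G\ltimes A^\circ[T_v\mid v\in V]$, where $G$ permutes the variables. With \ref{S1}, this gives $(i)$. As $D_v$ is $A$-linear in $v$, it also shows that $KF_k$ is spanned over $A$, modulo $KF_{k-1}$, by the elements $D_{v_1}^{\alpha_1}\cdots D_{v_r}^{\alpha_r}g$ with $|\alpha|=k$. Their leading terms $\partial^\alpha g$ are linearly independent. So every element of $KF_k\setminus KF_{k-1}$ has order exactly $k$, which gives $(ii)$.
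\end{proof}

\section{\texorpdfstring{$p$}{p}-adic Cherednik algebras}
We now show that the lattices $H_n$ define the topology of $\mathcal{H}_{t,c,\omega}(X,G)_U$, and then that their completions form a Fréchet-Stein presentation.

\subsection{Lattices with poles}
Let $I\subset A$ be the ideal of the union of the reflection hypersurfaces. Since $IB=B$, the ideal $I$ is not contained in the kernel of any $x\in S$. By prime avoidance, some $\delta\in I$ vanishes at no point of $S$. Taking the product of its translates and rescaling, we may assume $\delta\in(A^\circ)^G$. By \ref{S2}, $\delta$ is not a zero divisor, and $|\cdot|_S$ extends to $A[1/\delta]$. The forms $\delta\theta_g$ are regular. For $m\geq0$ we put:
\begin{equation*}
\BB_m=A^\circ[\pi^m/\delta]\subset Q.
\end{equation*}
If $\BB$ is $B^\circ$ or one of the $\BB_m$, we put:
\begin{equation*}
P_n(\BB)=\bigoplus_{\alpha,g}\pi^{n|\alpha|}\BB\,\partial^\alpha g.
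\end{equation*}
Thus $P_n(B^\circ)$ is the unit ball of $\|\cdot\|_{U,n}$. Our first lemma translates between the generators $D_v$ and $\partial_i$.

\begin{Lemma}\label{Lemma generators}
Let $\BB$ be $B^\circ$ or one of the $\BB_m$. The following hold:
\begin{enumerate}[label=(\roman*)]
\item $P_n(\BB)\subset\BB H_n$ for all large $n$.
\item Given $l\geq0$, we have $H_n\subset P_l(\BB)$ for all large $n$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The ring $\BB$ is $G$-stable, and for large $n$ it contains $\pi^n\theta_g(v)$ and $\pi^nv(\BB)$ for all $g\in G$, $v\in V$. For $\BB_m$, the last point follows from the identity $v(y)=-\pi^{-m}v(\delta)y^2$, where $y=\pi^m/\delta$.

For such $n$, equation (\ref{eq function}) shows that $\BB H_n$ is stable under left multiplication by $\pi^nD_v$ for $v\in V$. It is also stable under $G\ltimes\BB$, hence under $\pi^n\partial_i$ by (\ref{eq Dunkl}). As it contains $1$, we get $(i)$.

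In $(ii)$ we may enlarge $l$ until $\BB$ contains $[\pi^l\partial_i,\BB]$ and $[\pi^l\partial_i,\pi^l\partial_j]=\pi^{2l}\omega(v_i,v_j)$. Then $E=\bigoplus_\alpha\pi^{l|\alpha|}\BB\partial^\alpha$ is a ring. So $E'=\bigcap_gg(E)$ is a $G$-stable ring containing $\BB$, and $KE'$ contains $\LL_v$ for every $v\in\T$. For large $n$, the ring $G\ltimes E'\subset P_l(\BB)$ therefore contains the generators of $H_n$.
\end{proof}

Next we show that allowing coefficients in $\BB_m$ does not enlarge $H_n$ inside $H$. It is important that one value of $m$ works for all large $n$.

\begin{Lemma}\label{Lemma poles}
If $m$ is large, then $H\cap\BB_mH_n=H_n$ for all $n\geq m$.
\end{Lemma}
\begin{proof}
By Corollary \ref{coro PBW}, the ring $\gr H_0/\delta\gr H_0=\bigoplus_kF_k/(\delta F_k+F_{k-1})$ is noetherian. Its ideal of $\pi$-power torsion elements is thus killed by $\pi^m$ for large $m$. Let $n\geq m$. We claim that:
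\begin{equation}\label{eq division}
h\in H\textnormal{ and }\delta h\in H_n\quad\Longrightarrow\quad\pi^mh\in H_n.
\end{equation}
Put $H_{n,k}=\sum_{i\leq k}\pi^{ni}F_i$. We use induction on $k$ such that $\delta h\in H_{n,k}$, the case $k=-1$ being trivial. Choose $f\in F_k$ with $\delta h-\pi^{nk}f\in H_{n,k-1}$. The operator $h$ has order at most $k$, so $h\in KF_k$ by Corollary \ref{coro PBW}. Hence the class of $f$ modulo $\delta F_k+F_{k-1}$ is torsion, and $\pi^mf=\delta f'+f''$ with $f'\in F_k$, $f''\in F_{k-1}$. As $n\geq m$, we obtain:
\begin{equation*}
\delta(h-\pi^{nk-m}f')\in\pi^{nk-m}f''+H_{n,k-1}\subset H_{n,k-1}.
\end{equation*}
By induction $\pi^mh-\pi^{nk}f'\in H_n$, which proves (\ref{eq division}).

Now put $y=\pi^m/\delta$, and let $h=\sum_{i=0}^dy^ih_i$ be an element of $H$, with $h_i\in H_n$ and $d$ minimal. Suppose $d\geq1$. Since $y^{-1}\in A$, multiplying by $y^{1-d}$ shows that $yh_d\in H$. Applying (\ref{eq division}) to $\delta^{-1}h_d$ gives $yh_d\in H_n$. This contradicts the minimality of $d$, so $h\in H_n$.
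\end{proof}

The last ingredient is a Schwarz lemma. Roughly, a function which is bounded on $\{|\delta|\geq|\pi|^{m+1}\}$ and very small on $S$ is small on $\{|\delta|\geq|\pi|^m\}$.

\begin{Lemma}\label{Lemma Schwarz}
Assume $|\pi^m/\delta|_S\leq1$, and let $j\geq0$. If $b\in\BB_{m+1}$ satisfies $|b|_S\leq|\pi|^{(m+1)j}$, then $b\in\pi^j\BB_m$.
\end{Lemma}
\begin{proof}
Write $b$ as a polynomial in $z=\pi^{m+1}/\delta$ over $A^\circ$, and split off the terms of degree less than $j$. This gives $b=\delta^{-j}a+z^jb'$ with $a\in A$ and $b'\in\BB_{m+1}$. As $|\delta|_S\leq1$ and $|b'|_S\leq1$, fact \ref{S2} yields:
\begin{equation*}
|a|_X=|a|_S=|\delta^jb-\pi^{(m+1)j}b'|_S\leq|\pi|^{(m+1)j}.
\end{equation*}
So $\delta^{-j}a\in z^jA^\circ$, and $b\in z^j\BB_{m+1}\subset\pi^j\BB_m$.
\end{proof}

\subsection{Independence of the subdomain}
The three lemmas combine as follows.

\begin{teo}\label{teo independence}
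The sets $\pi^jH_n$, for $j,n\geq0$, form a basis of neighborhoods of zero for the topology defined on $H$ by the norms $\|\cdot\|_{U,l}$. In particular, the completion $\mathcal{H}_{t,c,\omega}(X,G)_U$ does not depend on $U$.
\end{teo}
\begin{proof}
By Lemma \ref{Lemma generators}$(ii)$, the unit ball of each $\|\cdot\|_{U,l}$ contains some $H_n$. As the $H_n$ decrease, it remains to show that $H_n$ is a neighborhood of zero for large $n$. Fix $m$ large enough for Lemmas \ref{Lemma poles} and \ref{Lemma Schwarz}. By Lemma \ref{Lemma generators}, all large $n\geq m$ satisfy:
\begin{equation*}
H_n\subset P_0(\BB_{m+1}),\qquad P_n(\BB_m)\subset\BB_mH_n.
\end{equation*}
We show that $H_n$ contains the ball $\Omega=\{h\in H\mid\|h\|_{U,(m+1)n}\leq|\pi|^{m+1}\}$.

First let $h\in\Omega\cap H_n$. Its coefficients lie in $\BB_{m+1}$ and satisfy:
\begin{equation*}
|b_{\alpha,g}|_S\leq|b_{\alpha,g}|_U\leq|\pi|^{(m+1)(n|\alpha|+1)}.
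\end{equation*}
Lemma \ref{Lemma Schwarz} gives $b_{\alpha,g}\in\pi^{n|\alpha|+1}\BB_m$. Hence, by Lemma \ref{Lemma poles}:
\begin{equation*}
\pi^{-1}h\in H\cap P_n(\BB_m)\subset H\cap\BB_mH_n=H_n.
\end{equation*}
For arbitrary $h\in\Omega$, take the least $j\geq0$ with $\pi^jh\in H_n$. Then $\pi^jh\in\Omega\cap H_n$, so $\pi^{j-1}h\in H_n$. This forces $j=0$.
\end{proof}

The next two remarks compare this with \cite{PV}, and are not needed for Theorem \ref{main}.

\begin{obs}\label{obs free}
Suppose that the lattice $\bigoplus_iA^\circ v_i$ is $G$-stable. Then for large $n$, $P_n(B^\circ)$ is a ring containing $H_n$. If $h\in H\cap P_n(B^\circ)$ has order $k$, its leading coefficients lie in $A\cap\pi^{nk}B^\circ=\pi^{nk}A^\circ$, so its order can be lowered by subtracting an element of $H_n$. Hence $H\cap P_n(B^\circ)=H_n$, and Theorem \ref{teo independence} follows at once. This is essentially the argument of \cite[Proposition 4.3.2]{PV}.
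\end{obs}

\begin{obs}\label{obs no lattice}
A free $G$-stable $A^\circ$-lattice in $\T$ need not exist. Consider:
\begin{equation*}
X=\{z\in\mathbb{A}^1_K\mid|\pi|\leq|z|\leq|\pi|^{-1},\ |z-1|\geq|\pi|\},
\end{equation*}
with the action of the group $S_3$ generated by $\sigma(z)=1-z$ and $\tau(z)=1/z$. Every unit of $A$ is the product of a constant, a unit of $A^\circ$, and some $z^a(z-1)^b$ with $a,b\in\mathbb{Z}$. Up to a constant, a free lattice is thus generated by $v=z^a(z-1)^b\frac{d}{dz}$. We have:
\begin{equation*}
\sigma v=\pm\big(z/(z-1)\big)^{b-a}\,v,\qquad\tau v=\pm z^{2-2a-b}\,v.
\end{equation*}
Both factors lie in $A^\circ$ only if $a=b$ and $2a+b=2$, which is impossible.
\end{obs}

\subsection{The Fréchet-Stein property}
Following \cite[Section 3]{ST}, a Fréchet algebra is Fréchet-Stein if its topology is defined by an increasing sequence of algebra seminorms whose Banach completions are noetherian, with flat transition maps. The following criterion is independent of the previous sections.

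\begin{teo}\label{teo criterion}
Let $H$ be a $K$-algebra with $\mathcal{R}$-submodules $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ such that $1\in F_0$, $F_kF_l\subset F_{k+l}$, and $H=\bigcup_kKF_k$. Put $H_n=\sum_k\pi^{nk}F_k$ and $C_n=\widehat{H}_n[1/\pi]$. If $\gr H_0=\bigoplus_kF_k/F_{k-1}$ is noetherian, then for each $n\geq0$ the Banach algebra $C_{n+1}$ is noetherian and the map $C_{n+1}\rightarrow C_n$ is flat.
\end{teo}
\begin{proof}
We filter the ring $H_n$ by giving $\pi^{nk}F_k$ degree $k$ and $\pi$ degree $-1$:
\begin{equation*}
W_j=\sum_{i,k\geq0,\ k-i\leq j}\pi^{nk+i}F_k,\qquad j\in\mathbb{Z}.
\end{equation*}
This is an exhaustive ring filtration, and $W_{-j}=\pi^jH_{n+1}$ for $j\geq0$. Let $T$ be a central variable. There is a surjective ring homomorphism:
\begin{equation*}
(\gr H_0)[T]\rightarrow\gr_WH_n,\qquad(f+F_{k-1})\,T^i\mapsto\pi^{nk+i}f+W_{k-i-1}\quad(f\in F_k),
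\end{equation*}
which is well defined because $\pi^{nk+i}F_{k-1}\subset W_{k-i-1}$. By Hilbert's basis theorem, $\gr_WH_n$ is noetherian. By \ref{S3}, so is the completion:
\begin{equation*}
R=\varprojlim_jH_n/W_{-j}=\varprojlim_jH_n/\pi^jH_{n+1}.
\end{equation*}
Now $R$ is the closure of the image of $H_n$ in $C_{n+1}=\varprojlim_jH/\pi^jH_{n+1}$. It is an open subring, so $C_{n+1}=R[1/\pi]$ is noetherian.

Each subgroup $\pi^jH_n\subset H_n$ contains $W_{-j}$, so it is open, and its closure in $R$ is $\pi^jR$. Hence $R/\pi^jR=H_n/\pi^jH_n$, and $\widehat{R}=\widehat{H}_n$. The map $C_{n+1}\rightarrow C_n$ is therefore obtained by inverting $\pi$ in $R\rightarrow\widehat{R}$, and is flat by \ref{S4}.
\end{proof}

We return to the Cherednik algebra to finish the proof of Theorem \ref{main}.

\begin{coro}\label{coro FS}
There is a two-sided Fréchet-Stein presentation:
\begin{equation*}
\mathcal{H}_{t,c,\omega}(X,G)_U=\varprojlim_{n\geq1}\widehat{H}_n[1/\pi].
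\end{equation*}
\end{coro}
\begin{proof}
By Theorem \ref{teo independence}, the left hand side is the completion of $H$ for the gauge seminorms of the decreasing subrings $H_n$. These are algebra seminorms, with Banach completions $\widehat{H}_n[1/\pi]$. Theorem \ref{teo criterion} applies by Corollary \ref{coro PBW}$(i)$.
\end{proof}

\end{document}
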